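# Ergodicity of singular reflecting SDEs without Zvonkin's transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of F.-Y. Wang's ergodic theorem for SDEs whose drift is a locally integrable term plus a coercive term, including its reflecting and McKean–Vlasov versions. Like the original, the proof starts from the known local well-posedness. After that it solves no PDE and uses no Harnack inequality, Feller property or general ergodic theorem. These are replaced by Itô's formula applied to explicit functions.

## 1. Results

Let $D\subset\mathbb R^d$ be open and connected. Assume $D=\mathbb R^d$ or $\partial D\in C_b^{2,L}$. The latter means that, with $\mathbf n$ the inward unit normal, $(y,s)\mapsto y+s\mathbf n(y)$ is a $C^2$-diffeomorphism of $\partial D\times[-r_0,r_0]$ onto the $r_0$-neighbourhood of $\partial D$, on which the signed distance has a bounded Lipschitz Hessian. Consider
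$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\mathbf n(X_t)\,dl_t\quad\text{on }\bar D,\tag{1}$$
where $l$ is the boundary local time ($l=0$ if $D=\mathbb R^d$). Fix $p>d\vee2$ and put
$$a=\sigma\sigma^*,\qquad A=\tfrac12\operatorname{tr}(a\nabla^2),\qquad \|f\|_*=\sup_{x\in\bar D}\|f\|_{L^p(D\cap B(x,1))}.$$
For a signed measure $\xi$, write $\|\xi\|_V=|\xi|(V)$ and $\|\xi\|=|\xi|(1)$. Let $\mathcal P$ be the set of probability measures on $\bar D$.

**(A1)** $b=b_0+b_1$, with $b_1$ locally bounded and $\|\sigma\|_\infty+\|a^{-1}\|_\infty+\|\nabla\sigma\|_*+\|b_0\|_*<\infty$.

**(A2)** There are $K>0$, $\varepsilon\in(0,1)$, a $C^2$ function $V\ge1$ on $\bar D$ with compact sublevel sets, and a continuous increasing unbounded $\Phi:[1,\infty)\to[1,\infty)$ such that
$$\langle b_1,\nabla V\rangle+\varepsilon|b_1|G\le K-\varepsilon\Phi(V),\qquad G(x):=\sup_{\bar D\cap B(x,\varepsilon)}\big(|\nabla V|+|\nabla^2V|\big).$$
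Moreover $G=o(\Phi(V))$ and $G=O(V)$ as $|x|\to\infty$.

**(A3)** If $D\ne\mathbb R^d$, then $\partial_{\mathbf n}V\le0$ on $\partial D$. Also, for $u_0\in C_b^2(\bar D)$ the Neumann problem for $\partial_tu=Au$ has a unique solution in $C_b^{1,2}$, and $\|\nabla^iu_t\|_\infty\le C(1\wedge t)^{-1/2}\|\nabla^{i-1}u_0\|_\infty$ for $i=1,2$.

Set $\Phi=\Phi(1)$ on $[0,1]$, $H(r)=\int_0^r ds/\Phi(s)$, and $H^{-1}=0$ on $(-\infty,0]$.

**Theorem A.** *Under (A1)–(A3), equation (1) is well-posed. Its semigroup $P_t$ has a unique invariant probability measure $\mu$. We have $\mu(\Phi(V))<\infty$, and $\|\nu P_t-\mu\|\to0$ for every $\nu\in\mathcal P$. Moreover, with suitable positive constants:*

*(i) If $\Phi(r)\ge\delta r$ for some $\delta>0$, then*
$$\|\nu P_t-\nu'P_t\|_V\le Ce^{-\lambda t}\|\nu-\nu'\|_V,\qquad \nu,\nu'\in\mathcal P,\ t\ge0.$$

*(ii) If $\Phi$ is convex, then*
$$\|P_t(x,\cdot)-\mu\|_V\le C\big\{1+H^{-1}\big(H(V(x))-t/C\big)\big\}e^{-\lambda t},\qquad x\in\bar D,\ t\ge0.$$

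*(iii) If $\Phi$ is convex and $H(\infty)<\infty$, then*
$$\|\nu P_t-\nu'P_t\|_V\le Ce^{-\lambda t}\|\nu-\nu'\|,\qquad \nu,\nu'\in\mathcal P,\ t\ge t^*.$$

Now let $b=b(x,\gamma)$ depend also on $\gamma\in\mathcal P$. The McKean–Vlasov equation is (1) with drift $b(X_t,\operatorname{Law}X_t)$. Write $P_t^*\nu$ for the law at time $t$ of its solution started from $\nu$. Let $P_t^\gamma$ be the semigroup for the frozen drift $b(\cdot,\gamma)$, and put $\zeta(\gamma,\gamma')=\sigma^*a^{-1}[b(\cdot,\gamma')-b(\cdot,\gamma)]$.

**Theorem B.** *Let the McKean–Vlasov equation be well-posed. Let $b(\cdot,\gamma)$ satisfy (A1)–(A3) uniformly in $\gamma$, with $\Phi$ convex and $H(\infty)<\infty$. Suppose that for some $q\ge2$ and $k>0$, all $\gamma\in\mathcal P$, and all weakly continuous paths $(\nu_s)$ in $\mathcal P$,*
$$\int_0^1(\nu_0P_s^\gamma)\big(|\zeta(\gamma,\nu_s)|^2\big)\,ds\le k^2\Big(\int_0^1\|\nu_s-\gamma\|^q\,ds\Big)^{2/q}.\tag{2}$$
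*If $k$ is small enough, then $P_t^*$ has a unique invariant probability measure $\mu$, we have $\mu(\Phi(V))<\infty$, and*
$$\|P_t^*\nu-\mu\|\le Ce^{-\lambda t}\|\nu-\mu\|,\qquad \nu\in\mathcal P,\ t\ge0.$$

### Previous work

These theorems are due to Wang [W1], who refined a result of Xie and Zhang [XZ]. Theorem A is Theorem 2.1 of [W1] together with its reflecting version, and Theorem B is Theorem 3.1 there. In (iii) we correct a misprint: [W1] omits the semigroup on the second measure. The separate results of [W1, §4], on equations with monotone coefficients, are not considered here.

Wang's proof uses:

1. maximal $L^p$-regularity for parabolic and elliptic (Neumann) problems, to construct Zvonkin's change of variables;
2. log-Harnack inequalities, for the strong Feller property;
3. the parabolic Harnack inequality, for irreducibility and petite sets;
4. the ergodic theorems of Doob and Meyn–Tweedie;
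5. for Theorem B, a second Harris argument, uniform in $\gamma$.

Later work on invariant measures for such drifts also uses Zvonkin's transform [BRS, HWX]. The coupling method in [HW] requires $b_1$ to be Lipschitz and dissipative at long distances. I know of no other proof in the generality above.

### What is new

The contribution is the proof, which drops all five ingredients. An explicit radial function gives an occupation estimate (§2). That estimate absorbs $b_0$ in Itô's formula for $V$ itself (§3). It also shows that the transition law is nearly Gaussian at small times (§4). The rest is elementary.

The statements are slightly stronger than in [W1]:

- We obtain $\mu(\Phi(V))<\infty$ instead of $\mu(\Phi(\varepsilon_0V))<\infty$ for some $\varepsilon_0<1$.
- We assume $G=O(V)$ instead of $G=o(V)$.
- The sign of $\partial_{\mathbf n}V$ is prescribed only on $\partial D$, not in a neighbourhood.
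- Theorem B needs no exponential integrability of $\zeta$.

### What is quoted

Besides textbook stochastic calculus, we use Morrey's and Pinsker's inequalities, the Dunford–Pettis criterion, and the following fact.

**(LW)** ([XXZZ, Theorem 1.1], [W2, Theorem 2.2].) *For $D$ and $\sigma$ as above, equation (1) with a possibly time-dependent drift satisfying $\sup_t\|b_t\|_*<\infty$ is strongly and weakly well-posed.*

Truncating $b$ outside large balls therefore gives a unique Markov solution up to $\lim_n\tau_n$, where $\tau_n=\inf\{t:|X_t|\ge n\}$. Wang's proof starts from the same two citations. Their proofs do use Zvonkin's transform, but (LW) serves only to define the process, and we take no estimate from them. The Neumann problem in (A3) is needed only for (LW).

Put $\alpha=1-d/p$ and $\rho=\operatorname{dist}(\cdot,\partial D)$, with $\rho=\infty$ if $D=\mathbb R^d$. Morrey's inequality and the regularity of $D$ give
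$$|a(x)-a(y)|\le C|x-y|^\alpha,\qquad |D\cap B(x,\eta)|\ge c\eta^d\qquad(x,y\in\bar D,\ \eta\le1).\tag{3}$$
Constants $c,C>0$ may change from line to line. They depend on $b$ only through the bounds in (A1) and (A2).

## 2. An occupation estimate

Call a positive $g\in C^2(\bar D)$ a *weight* if $|\nabla g|+|\nabla^2g|\le Cg$, and $g(y)\le Cg(x)$ whenever $|x-y|\le\varepsilon$. The following is a weighted Krylov-type estimate (cf. [K, Ch. 2]). Radial barriers like the one below go back to Gilbarg and Serrin [GS]. We control the local time by the distance function, as in [W2].

**Lemma 1.** *Let $g$ be a weight. There are $C,r_1>0$ such that for all $r\in(0,r_1]$, $x\in\bar D$, Borel $f\ge0$, $n\geq1$ and bounded stopping times $\tau\le\tau_n$,*
$$\mathbb E_x\int_0^\tau(fg)(X_s)\,ds\le Cr^\alpha\|f\|_*\,S,\qquad S:=rg(x)+\mathbb E_x\int_0^\tau\big[(r^{-1}+|b_1|)g\big](X_s)\,ds.$$

*Proof.* By further stopping and monotone convergence, we may assume that $N_\tau$ is bounded, where
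$$N_t=\int_0^t\big(r^{-1}+|b(X_s)|\big)\,ds+l_t.$$

*Step 1: a test function.* Fix $y\in D$ and a small $\eta>0$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Writing $u=|a(y)^{-1/2}(z-y)|$, define
$$h(z)=\int_u^\infty v^{1-d}m(v)\,dv,\qquad m(v)=\theta(v)\big(1+(v/r)^\alpha\big)\chi(v/r),\qquad \theta(v)=\frac{v^d}{(v^2+\eta^2)^{d/2}}.$$
This is a $C^2$ regularisation of the Newtonian potential. The factor $1+(v/r)^\alpha$ will pay for the oscillation of $a$.

In the variable $a(y)^{-1/2}(z-y)$, the Hessian of $h$ has trace $-u^{1-d}m'(u)$ and norm at most $C(u^{1-d}|m'|+u^{-d}m)$. By (3),
$$2Ah\le-u^{1-d}m'+C_0u^\alpha\big(u^{1-d}|m'|+u^{-d}m\big).$$
For $u\le r$ we have $m'\ge\theta'+\alpha r^{-\alpha}u^{\alpha-1}\theta$ and $m\le2\theta$. So if $C_0r^\alpha\le\alpha/4$, then in this region
$$2Ah\le-\tfrac12u^{1-d}m'+2C_0u^{\alpha-d}\theta\le-\tfrac12u^{1-d}\theta'=-\frac{d\,\eta^2}{2(u^2+\eta^2)^{d/2+1}}.$$
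For $r\le u\le2r$ we have $m\le3$ and $|m'|\le C/r$, so $Ah\le Cr^{-d}$. For $u\ge2r$, $h=0$.

Put $J(z)=|z|^{1-d}\mathbf 1_{\{|z|\le\Lambda r\}}$, with $\Lambda=2\|a\|_\infty^{1/2}$. For all sufficiently small $\eta$ we thus have
$$0\le h\le CrJ(\cdot-y),\qquad|\nabla h|\le CJ(\cdot-y),\qquad Ah\le-c\eta^{-d}\mathbf 1_{B(y,\eta)}+Cr^{-1}J(\cdot-y).$$

*Step 2: the occupation density.* Itô's formula for $h$ gives
$$c\eta^{-d}\,\mathbb E_x\int_0^\tau\mathbf 1_{B(y,\eta)}(X_s)\,ds\le\Psi(y):=rJ(x-y)+\mathbb E_x\int_0^\tau J(X_s-y)\,dN_s.$$
Multiply by a bounded continuous $\psi(y)\ge0$, integrate over $D$, and let $\eta\to0$. By (3) and Fatou's lemma,
$$\mathbb E_x\int_0^\tau\psi(X_s)\,ds\le C\int_D\psi\Psi\,dy.$$
This compares two finite measures, so it holds for every Borel $\psi\ge0$. Take $\psi=fg$. Since $p>d$, we have $\|J\|_{L^{p/(p-1)}}=Cr^\alpha$. If $\Lambda r\le\varepsilon$, Hölder's inequality gives
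$$\int_DJ(z-y)(fg)(y)\,dy\le Cr^\alpha\|f\|_*\,g(z).$$
Hence
$$\mathbb E_x\int_0^\tau(fg)(X_s)\,ds\le Cr^\alpha\|f\|_*\Big(rg(x)+\mathbb E_x\int_0^\tau g(X_s)\,dN_s\Big).\tag{4}$$

*Step 3: absorption.* Put $S_0=\mathbb E_x\int_0^\tau(|b_0|g)(X_s)\,ds$, which is finite. If $D\ne\mathbb R^d$, let $w=r(1-\rho/r)_+^3\,g$. For small $r$,
$$0\le w\le rg,\qquad|\nabla w|\le Cg,\qquad|Aw|\le Cg/r,$$
and $\partial_{\mathbf n}w=-3g+r\partial_{\mathbf n}g\le-g$ on $\partial D$. Itô's formula for $w$ gives $\mathbb E_x\int_0^\tau g(X_s)\,dl_s\le C(S+S_0)$.

Thus, with or without boundary, the right side of (4) is at most $Cr^\alpha\|f\|_*(S+S_0)$. Taking $f=|b_0|$ and $r$ small gives $S_0\le S$, and the lemma follows. ∎

## 3. The Lyapunov inequality

Assumption (A2) itself forces $|\nabla V|$ to vary slowly, and so supplies a weight. Choose $R_0\ge1$ with $\varepsilon\Phi(R_0)>K$. On $\{V\ge R_0\}$, (A2) gives $|b_1|(\varepsilon G-|\nabla V|)<0$, so $\varepsilon G<|\nabla V|$ there. Hence
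$$g_0=|\nabla V|+(R_0-V)^+$$
is continuous and positive. It satisfies $G\le Cg_0$, and $g_0(y)\le Cg_0(x)$ for $|x-y|\le\varepsilon$. For large $|x|$ both bounds follow from $\varepsilon G<|\nabla V|$, and on bounded sets they follow by compactness.

Let $g$ be the convolution of $\mathbf 1_Dg_0$ with a standard mollifier supported in $B(0,\varepsilon)$. By (3), $g$ is a weight comparable to $g_0$. Since $g\le CG$ outside a compact set and $b_1$ is locally bounded, (A2) yields
$$\begin{gathered}|\nabla V|+|\nabla^2V|\le Cg,\qquad g\le CV,\qquad g=o(\Phi(V)),\\ \langle b_1,\nabla V\rangle\le C-c\big(\Phi(V)+|b_1|g\big).\end{gathered}\tag{5}$$

**Lemma 2.** *The solution does not explode. For all $x\in\bar D$, $t\ge0$ and Borel $f\ge0$ with $\|f\|_*\le1$,*
$$P_tV(x)+\int_0^tP_s\big(\Phi(V)+fg\big)(x)\,ds\le C_1\big(V(x)+t\big).\tag{6}$$

*Proof.* Let $\tau=t\wedge\tau_n$ and $I=\mathbb E_x\int_0^\tau(\Phi(V)+|b_1|g)(X_s)\,ds<\infty$. Itô's formula, (5) and $\partial_{\mathbf n}V\le0$ give
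$$\mathbb E_xV(X_\tau)+cI\le V(x)+Ct+C\,\mathbb E_x\int_0^\tau\big[(1+|b_0|)g\big](X_s)\,ds.$$
By (5), $g/r\le\Phi(V)+C_r$. So Lemma 1 gives, for any $f\ge0$,
$$\mathbb E_x\int_0^\tau(fg)(X_s)\,ds\le\|f\|_*\big(Cr^\alpha I+C_r(V(x)+t)\big).\tag{7}$$
Apply this to $f=1+|b_0|$ and fix $r$ small enough to absorb $I$. We get
$$\mathbb E_xV(X_\tau)+I\le C(V(x)+t).$$
Since $V$ has compact sublevel sets, $\mathbb P_x(\tau_n\le t)\to0$. Insert the bound on $I$ in (7) and let $n\to\infty$. Fatou's lemma gives (6). ∎

Write $\bar P_t=t^{-1}\int_0^tP_s\,ds$. Since $g$ is bounded below on $\{V\le R\}$, (6) implies, for $R\ge1$ and Borel $\Gamma\subset\bar D$,
$$\bar P_t(x,\Gamma)\le C_1\Big(1+\frac{V(x)}t\Big)\Big(\frac1{\Phi(R)}+C_R\,\big|\Gamma\cap\{V\le R\}\big|^{1/p}\Big).\tag{8}$$

## 4. Transition probabilities overlap

Let $\varphi_t(x,y)$ be the density at $x-y$ of the centred Gaussian law with covariance $ta(y)$, and put $Q_t(x,dy)=\mathbf 1_D(y)\varphi_t(x,y)\,dy$. Freezing the coefficient at the endpoint is Levi's idea. We use this kernel only as a test function, as Bass and Perkins do [BP].

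**Lemma 3.** *For compact $F\subset D$ and all small $t$,*
$$\sup_{x\in F}\|P_t(x,\cdot)-Q_t(x,\cdot)\|\le C_Ft^{\alpha/2}.$$

*Proof.* Let $\tau$ be the exit time from a bounded open set $U$ with $F\subset U\subset\bar U\subset D$. On $U$ the field $b_1$ is bounded. Lemma 1 with $g=1$ and $r=\sqrt h$, together with the Markov property at time $v$, gives
$$\mathbb E_x\int_v^{v+h}\mathbf 1_{\{s<\tau\}}|b(X_s)|\,ds\le Ch^{(1+\alpha)/2}\qquad(x\in U,\ v\ge0,\ h\text{ small}).$$
For $x\in F$ it follows that $\mathbb P_x(\tau\le t)\le C\,\mathbb E_x|X_{t\wedge\tau}-x|\le C\sqrt t$. Summing over the intervals $2^{-j-1}t<t-s\le2^{-j}t$, $j\ge0$, also gives
$$\mathbb E_x\int_0^{t\wedge\tau}(t-s)^{-1/2}|b(X_s)|\,ds\le Ct^{\alpha/2}.$$

Let $f$ be continuous with $|f|\le1$. We have $(A_x-\partial_t)\varphi_t=\frac12\operatorname{tr}[(a(x)-a(y))\nabla_x^2\varphi_t]$. Differentiating the Gaussian and using (3), we get
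$$|Q_tf|\le C,\qquad|\nabla Q_tf|\le Ct^{-1/2},\qquad|(A-\partial_t)Q_tf|\le Ct^{\alpha/2-1}.$$
Also $Q_tf\to f$ uniformly on $\bar U$ as $t\to0$, by the substitution $y=x+\sqrt t\,z$. Itô's formula for $Q_{t-s}f(X_s)$ on $[0,t\wedge\tau)$ now yields
$$|P_tf(x)-Q_tf(x)|\le C\,\mathbb P_x(\tau\le t)+C\,\mathbb E_x\int_0^{t\wedge\tau}\Big((t-s)^{\alpha/2-1}+\frac{|b(X_s)|}{\sqrt{t-s}}\Big)ds\le Ct^{\alpha/2}.$$
Take the supremum over $f$. ∎

**Lemma 4.** *For compact $F\subset\bar D$ there is $\kappa>0$ such that*
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|\le2-\kappa\qquad(x,y\in F,\ t\ge2).$$

*Proof.* First we move away from the boundary. Let $F_1=\{V\le R,\ \rho\ge\eta\}$, a compact subset of $D$. Apply (8) to its complement, choosing $R$ large and then $\eta$ small. This gives $\bar P_1(x,F_1)>1/2$ on $F$. So each $x\in F$ has a time $s(x)\in[0,1]$ with $P_{s(x)}(x,F_1)\ge1/2$.

Fix $x_0\in D$. Since $D$ is open and connected, there are $L>0$ and a compact $F_2\subset D$ such that each $z\in F_1$ is joined to $x_0$ by a path of length at most $L$ whose $1/L$-neighbourhood lies in $F_2$. Take an integer $n\ge L^2$ and put $r=n^{-1/2}$. Choose points $z=z_0,\dots,z_n=x_0$ on the path with $|z_{i+1}-z_i|\le r$, and let $B_i=B(z_i,r)\subset F_2$.

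For $t\in[1,2]$ we have $\varphi_{t/n}\ge cr^{-d}$ on $B_i\times B_{i+1}$, with $c$ independent of $n$. By Lemma 3 we can therefore fix $n$ large and $c_0>0$ so that
$$P_{t/n}(\cdot,\Gamma)\ge c_0\ \text{ on }B_i\qquad\text{whenever }|\Gamma\cap B_{i+1}|\ge\tfrac12|B_{i+1}|.$$
Take $t=2-s(x)$ and follow the chain of balls. This gives $P_2(x,\Gamma)\ge c_0^n/2$ for all $x\in F$, provided $\Gamma$ covers at least half of $B(x_0,r)$.

Every Borel set or its complement does so. Hence $|P_2(x,\Gamma)-P_2(y,\Gamma)|\le1-c_0^n/2$ for all $\Gamma$ and all $x,y\in F$. This is the claim for $t=2$, and the total variation distance does not increase with $t$. ∎

## 5. Proof of Theorem A

Well-posedness follows from (LW) and Lemma 2.

**Existence.** Fix $x$. By (8), the measures $\bar P_t(x,\cdot)$, $t\ge1$, are tight and have uniformly integrable densities. By the Dunford–Pettis criterion, along some sequence $t\to\infty$ they converge against all bounded Borel functions to some $\mu\in\mathcal P$. Since $|\bar P_t(P_sf-f)|\le2s\|f\|_\infty/t$, the measure $\mu$ is invariant. By (6) and truncation, $\mu(\Phi(V))\le C_1$.

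**Convergence and uniqueness.** A nonzero finite signed measure $\xi$ of total mass zero equals $\frac12\|\xi\|(\pi-\pi')$, with $\pi,\pi'\in\mathcal P$ mutually singular. For any $\pi,\pi'\in\mathcal P$,
$$(\pi-\pi')P_t=\iint\big(P_t(x,\cdot)-P_t(y,\cdot)\big)\,\pi(dx)\,\pi'(dy).\tag{9}$$
Fix $R$ with $\Phi(R)\ge5C_1$, and let $\kappa$ be the constant of Lemma 4 for $F=\{V\le R\}$. By (8) and Fatou's lemma,
$$\limsup_{t\to\infty}(\pi+\pi')\bar P_t(F^c)\le2/5.$$
So at some time $s$, both $\pi P_s$ and $\pi'P_s$ give $F$ mass at least $1/2$. Applying (9) to these two measures gives $\|(\pi-\pi')P_{s+2}\|\le2-\kappa/4$.

Thus the decreasing limit $\ell(\xi)=\lim_t\|\xi P_t\|$ satisfies $\ell(\xi)\le(1-\kappa/8)\|\xi\|$, with $\kappa$ independent of $\xi$. Apply this to $\xi P_t$ and let $t\to\infty$. We get $\ell(\xi)\le(1-\kappa/8)\ell(\xi)$, so $\ell(\xi)=0$. The choice $\xi=\nu-\mu$ gives both convergence and uniqueness.

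**(i)** By (6), $P_TV=P_sP_{T-s}V\le C_1(P_sV+T)$ for $s\le T$. Average over $s\in[0,T]$ and use (6) again, with $\Phi(V)\ge\delta V$ (this is Datko's trick from semigroup theory):
$$P_TV\le\frac{C_1^2(V+T)}{\delta T}+C_1T.$$
So we can fix $T\ge2$ with $P_TV\le V/4+C_2$.

We now use the norm of Hairer and Mattingly [HM]. Let $\kappa$ be the constant of Lemma 4 for $\{V\le8C_2\}$, and let $M=2C_2/\kappa$. With $v=V(x)+V(y)\ge2$,
$$\begin{aligned}\|P_T(x,\cdot)-P_T(y,\cdot)\|_{M+V}&\le M\|P_T(x,\cdot)-P_T(y,\cdot)\|+v/4+2C_2\\&\le2M+v/2\ \le\ \beta\,(2M+v),\qquad\beta:=\frac{2M+1}{2M+2}.\end{aligned}$$
The second inequality is immediate if $v\ge8C_2$, and follows from Lemma 4 otherwise. By (9), $\|\xi P_T\|_{M+V}\le\beta\|\xi\|_{M+V}$ for all $\xi$ of mass zero. This norm is equivalent to $\|\cdot\|_V$, and (6) gives $\|\xi P_t\|_V\le C\|\xi\|_V$ for $t\le T$. Iteration proves (i).

**(ii)** A convex unbounded $\Phi\ge1$ satisfies $\Phi(r)\ge\delta r$ for some $\delta>0$. So (i) holds and $\mu(V)<\infty$. In particular $P_tV\le C_3V$ for all $t$.

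Put $y(t)=P_tV(x)$. The Markov property, (6) and Jensen's inequality give
$$y(t)+\int_s^t\Phi(y(v))\,dv\le C_1\big(y(s)+t-s\big),\qquad s\le t.$$
Fix $t$, and choose $R$ with $\Phi(R)\ge2C_1$. If $y(s)\le R$ for some $s\le t$, then $y(t)\le C_3R$. Otherwise,
$$z(s):=\frac1{C_1}\Big(y(t)+\frac12\int_s^t\Phi(y(v))\,dv\Big)\le y(s),\qquad s\le t.$$
Then $z'\le-\Phi(z)/(2C_1)$ almost everywhere, so $H(z(t))\le H(V(x))-t/(2C_1)$. Since $y(t)=C_1z(t)$, in both cases
$$P_tV(x)\le C_3R+C_1H^{-1}\big(H(V(x))-t/(2C_1)\big).\tag{10}$$
By (i),
$$\|P_t(x,\cdot)-\mu\|_V\le Ce^{-\lambda t/2}\big(P_{t/2}V(x)+\mu(V)\big).$$
Together with (10), this proves (ii).

**(iii)** For $t^*=2C_1H(\infty)$, (10) gives $\|\xi P_{t^*}\|_V\le C_3R\|\xi\|$. Now apply (i) from time $t^*$ on. ∎

## 6. Proof of Theorem B

We follow Wang's Girsanov and fixed-point scheme, but need a mixing rate for only one frozen equation. Fix $\gamma_0\in\mathcal P$. By Theorem A(iii), there is an integer $T\ge1$, depending only on the data in (A1)–(A3), with
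$$\sup_{x,y}\|P_T^{\gamma_0}(x,\cdot)-P_T^{\gamma_0}(y,\cdot)\|\le\tfrac14.$$
We show that $k\le1/(16\sqrt T)$ suffices.

**Comparison.** Let $(\nu_s)$ be weakly continuous. Suppose that the solution $Z$ of (1) with drift $b(\cdot,\nu_s)$ and initial law $\pi$ does not explode. We claim that
$$\|\operatorname{Law}Z_t-\pi P_t^\gamma\|\le\tfrac1{16}\sup_{s\le T}\|\nu_s-\gamma\|,\qquad t\le T,\ \gamma\in\mathcal P.\tag{11}$$

First, (2) holds with any initial law $\pi$ in place of $\nu_0$. To see this, apply it to the path $(1-s/\eta)^+\pi+(1\wedge(s/\eta))\nu_s$ and let $\eta\to0$.

Let $Y$ solve the equation frozen at $\gamma$ with initial law $\pi$, and put $\zeta_s=\zeta(\gamma,\nu_s)(Y_s)$. Summing over unit time intervals gives
$$\mathbb E\int_0^T|\zeta_s|^2ds\le k^2T\sup_{s\le T}\|\nu_s-\gamma\|^2.$$
Let $T_n=T\wedge\inf\{t:\int_0^t|\zeta_s|^2ds\ge n\}$, and define
$$d\mathbb Q=\exp\Big(\int_0^{T_n}\langle\zeta_s,dW_s\rangle-\frac12\int_0^{T_n}|\zeta_s|^2ds\Big)d\mathbb P.$$
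By Girsanov's theorem, under $\mathbb Q$ the process $Y$ solves the equation of $Z$ up to time $T_n$. By (LW) and truncation, we may realise $Z$ under $\mathbb Q$ with $Z=Y$ on $[0,T_n]$. The left side of (11) is therefore at most $\|\mathbb Q-\mathbb P\|+2\mathbb P(T_n<T)$. Pinsker's inequality gives
$$\|\mathbb Q-\mathbb P\|^2\le2\,\mathbb E\log\frac{d\mathbb P}{d\mathbb Q}\le\mathbb E\int_0^T|\zeta_s|^2ds.$$
Letting $n\to\infty$ proves (11).

**The invariant measure.** For constant paths, (11) gives $\|P_T^\gamma(x,\cdot)-P_T^{\gamma_0}(x,\cdot)\|\le1/8$. Hence $\|P_T^\gamma(x,\cdot)-P_T^\gamma(y,\cdot)\|\le1/2$. By (9),
$$\|\xi P_T^\gamma\|\le\tfrac14\|\xi\|\qquad\text{for all }\gamma\text{ and all }\xi\text{ of mass zero}.\tag{12}$$
Let $\mu_\gamma$ be the invariant measure of $P_t^\gamma$. By (11) and (12),
$$\|\mu_\gamma-\mu_{\gamma'}\|=\|\mu_\gamma P_T^\gamma-\mu_{\gamma'}P_T^{\gamma'}\|\le\tfrac14\|\mu_\gamma-\mu_{\gamma'}\|+\tfrac1{16}\|\gamma-\gamma'\|.$$
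So $\gamma\mapsto\mu_\gamma$ is a contraction of the complete space $(\mathcal P,\|\cdot\|)$. Its fixed point $\mu$ is $P_t^*$-invariant, and $\mu(\Phi(V))<\infty$ by Theorem A.

**The rate.** Put $\nu_t=P_t^*\nu$ and $\Delta=\sup_{t\le T}\|\nu_t-\mu\|$. By (11) with $\gamma=\mu$,
$$\|\nu_t-\mu\|\le\|(\nu-\mu)P_t^\mu\|+\Delta/16,\qquad t\le T.$$
Hence $\Delta\le2\|\nu-\mu\|$, and then (12) gives $\|\nu_T-\mu\|\le\frac12\|\nu-\mu\|$. Since $P_{t+s}^*=P_t^*P_s^*$,
$$\|P_t^*\nu-\mu\|\le4\cdot2^{-t/T}\|\nu-\mu\|,\qquad t\ge0.$$
This also proves uniqueness. ∎
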